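\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage[section]{algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Popular matchings: the price of strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how close to popular the output of a matching mechanism can be if no agent is to gain by cheating. Each of $n$ agents ranks some posts, with ties allowed, and a mechanism maps these lists to a lottery over matchings. For a challenging matching $M$, let $W$ and $B$ be the expected numbers of agents who are worse off and better off under the lottery than under $M$. The lottery is {\em popular} if $W\le B$ for every $M$. Its {\em unpopularity margin} and {\em unpopularity factor} are the largest values of $W-B$ and $W/B$. Popular lotteries always exist, but it is known that no strategyproof mechanism always returns one.

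We show that the best worst-case margin of a strategyproof mechanism is $(\gamma-o(1))n$ for an explicit constant $\gamma=0.22278\ldots$, and that the best worst-case factor is $(1+o(1))\ln n$. Random serial dictatorship attains both bounds. In fact, it asymptotically minimizes the worst-case value of $W-\lambda B$ for every fixed $\lambda\ge0$. The lower bounds hold for all randomized strategyproof mechanisms, even when lists are strict and complete.

Next, we allow a cheating agent to gain at most $\varepsilon$. For large $n$ the optimal factor is then $\ln(1/\varepsilon)$ up to an additive constant, and a new polynomial time mechanism attains it. Finally, we show that envy-freeness has the same asymptotic price as strategyproofness.
\end{abstract}

\section{Introduction}
We study the conflict between popularity and truthfulness in one-sided matching markets. An instance consists of a set $\A$ of $n$ agents, a set $\p$ of posts, and a preference list for every agent. A list orders the posts acceptable to the agent and may contain ties. As is customary, we end the list of each agent $a$ with a private last-resort post $\ell(a)$, which stands for being unmatched. A matching $M$ then gives every agent $a$ a post $M(a)$ from her list, and no post is given twice.

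A matching is popular if it does not lose an election among the agents against any other matching. Such a matching may fail to exist~\cite{AIKM07}. Kavitha, Mestre and Nasre~\cite{KMN11} showed that existence is restored by passing to {\em lotteries}, that is, probability distributions over matchings. Let $\Pi$ be a lottery and let $M$ be a matching, called the {\em challenger}. For $M'$ drawn from $\Pi$, put
\begin{align*}
W(\Pi,M)&=\E\,|\{a: a \text{ strictly prefers } M(a) \text{ to } M'(a)\}|,\\
B(\Pi,M)&=\E\,|\{a: a \text{ strictly prefers } M'(a) \text{ to } M(a)\}|.
\end{align*}
We write $W$ and $B$ when the arguments are clear.

\begin{definition}
For $\lambda\ge0$, the {\em $\lambda$-margin} of $\Pi$ is
\[
g_\lambda(\Pi)=\max_M\ \bigl(W(\Pi,M)-\lambda B(\Pi,M)\bigr).
\]
The {\em unpopularity margin} of $\Pi$ is $g_1(\Pi)$, and $\Pi$ is {\em popular} if $g_1(\Pi)\le0$. The {\em unpopularity factor} of $\Pi$ is $\inf\{\lambda\ge0: g_\lambda(\Pi)\le0\}$.
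\end{definition}
The margin and the factor are McCutchen's measures of unpopularity~\cite{McC08}, applied to lotteries. The parameter $\lambda$ describes an election in which the challenger needs a $\lambda:1$ majority.

\medskip
\noindent{\bf Our problem.} A central authority sees only the lists that the agents choose to submit. Nasre~\cite{Nas13} showed that if the authority picks a popular matching, an agent can sometimes gain by lying, and can compute her best lie efficiently. Neither a careful choice among popular matchings~\cite{AB20} nor the use of popular lotteries~\cite{ABS13,BHS17} removes the incentive to lie. An authority that wants true lists must therefore accept some unpopularity. We ask how much it must accept, and which mechanism it should use.

\subsection{Our contributions}
In {\em random serial dictatorship} (RSD) the agents choose one after another in a uniformly random order. Let $H_j=1+\frac12+\dots+\frac1j$.
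\begin{itemize}
\item {\em The optimal margin.} On every instance RSD has margin at most $\gamma n$, where
\[
\gamma=z-1+e^{-z}=0.22278\ldots\quad\text{and } z>0 \text{ solves } e^z=1+z+1/e.
\]
Every strategyproof mechanism has margin at least $(\gamma-o(1))n$ on some instance with strict and complete lists. Thus, if indifferent agents split their votes evenly, no challenger expects more than $61.14\%$ of the vote against RSD, and in large markets no strategyproof mechanism can guarantee $61.13\%$. We prove matching upper and lower bounds for every $\lambda$-margin (Theorems~\ref{thm:margin-up} and~\ref{thm:margin-low}).

\item {\em The optimal factor.} RSD has factor at most $H_{n-1}$, and every strategyproof mechanism has worst-case factor at least $\ln n-O(\ln\ln n)$ (Theorems~\ref{thm:factor-up} and~\ref{thm:factor-low}). When ties are allowed, the lower bound holds even under the assumption of~\cite{Nas13} that the true and the falsified instance both admit a popular matching.

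\item {\em The trade-off with the gain from cheating.} We give a polynomial time mechanism in which lying gains at most $\varepsilon$ and whose factor is at most $\ln(1/\varepsilon)+3$, however large the market is. For large $n$ and all $\varepsilon\ge(\ln n)^{10}/n$, no such mechanism guarantees a factor below $\ln(1/\varepsilon)-2$ (Theorems~\ref{thm:factor-up} and~\ref{thm:factor-low}). In contrast, a margin of $o(n)$ is impossible for any fixed $\varepsilon\le0.127$.

\item {\em Envy-freeness.} For strict lists, the optimal worst-case margin and factor of envy-free lotteries are $(\gamma-o(1))n$ and $\ln n+O(1)$. The probabilistic serial rule attains both (Theorem~\ref{thm:envy}).
\end{itemize}
The upper bounds rest on a rank inequality in a transversal matroid. For the lower bounds we construct families of instances on which every strategyproof mechanism is nearly envy-free on average. The two bounds on the margin meet because one delay differential equation governs both. Read forwards, its solution gives the weights for the upper bound. Read backwards, it gives the population of the hard instances.

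\subsection{Related work}
Popularity goes back to G\"ardenfors~\cite{Gar75}, and Abraham et al.~\cite{AIKM07} gave the basic algorithms for one-sided lists. Our starting point is Nasre's study of cheating in this model~\cite{Nas13}. Aziz, Brandt and Stursberg~\cite{ABS13} proved that popularity of lotteries is incompatible with strategyproofness and also with envy-freeness. Brandt, Hofbauer and Suderland~\cite{BHS17} extended this to the weak forms of both properties. Afacan and B\'o~\cite{AB20} showed that no deterministic strategyproof mechanism returns a popular matching whenever one exists. These results rule out exact popularity and do not determine how closely it can be approached. Matchings of small unpopularity were studied without incentive constraints in~\cite{McC08,HKMN11}.

The closest quantitative result is due to Bhalgat, Chakrabarty and Khanna~\cite{BCK11}. For strict lists they proved $W\le n/2+o(n)$ for RSD and for the probabilistic serial rule of Bogomolnaia and Moulin~\cite{BM01}. They also showed that no mechanism, truthful or not, improves the constant $1/2$. This is the case $\lambda=0$ of our problem, where incentives cost nothing. It bounds the margin by $n/2+o(n)$ and gives no bound on the factor. We borrow two ideas from their proof: counting the waiting agents who can no longer do as well as in $M$, and comparing runs that differ only in the position of one agent.

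Serial dictatorship with ties appears in Svensson~\cite{Sve94} and in Krysta et al.~\cite{KMRZ19}, who study the loss in matching size caused by truthfulness. Garg, Tao and V\'egh~\cite{GTV25} prove a logarithmic bound for the probabilistic serial rule under a different measure, approximate Pareto efficiency for cardinal utilities. The link between incentives and envy-freeness is well known for markets with many copies of each object~\cite{CK10,AB19}, and it guided our lower bounds. Those results do not apply directly here, since with strict lists an agent votes even between two copies.

\section{Background}
\label{sec:prelims}
The list of an agent is a sequence of {\em classes} of tied posts. A {\em prefix} of the list is the union of its first $j$ classes, for some $j\ge0$. A {\em mechanism} maps the submitted lists to a lottery over matchings.

\begin{definition}
Let $0\le\varepsilon\le1$. A mechanism is {\em $\varepsilon$-strategyproof} if the following holds for every instance, every agent $a$ and every prefix $S$ of her list. By falsifying her list alone, $a$ cannot raise her probability of being matched in $S$ by more than $\varepsilon$. For $\varepsilon=0$ the mechanism is {\em strategyproof}.
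\end{definition}
Equivalently, lying gains at most $\varepsilon$ in expectation for every utility function with values in $[0,1]$ that is consistent with the true list. For $\varepsilon=0$ this is the standard notion of~\cite{BM01}.

We describe RSD in a way that handles ties. Regard the classes of different agents as different elements, even if they consist of the same posts. A set of classes is {\em independent} if one can choose distinct posts, one from each class. These sets are the independent sets of a transversal matroid~\cite{Oxl11}. For an independent set $I$, the set $\spn(I)$ consists of $I$ and all classes $C$ such that $I\cup\{C\}$ is dependent.

\begin{algorithm}
\begin{algorithmic}[1]
\STATE Order the agents uniformly at random and let $I=\emptyset$.
\FOR{each agent $a$ in this order}
\STATE Add to $I$ the best class of $a$ outside $\spn(I)$. Call it the {\em commitment} to $a$.
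\ENDFOR
\STATE Return a matching that gives each agent a post from her commitment.
\end{algorithmic}
\caption{Random serial dictatorship.}
\label{algo:rsd}
\end{algorithm}

Step~3 is always possible, because the classes of other agents never span $\{\ell(a)\}$. The commitments made before the turn of $a$ do not depend on her list. When she is truthful, she receives a best post compatible with them. Hence she cannot gain by lying, whatever the order is.

We now define the constants that appear in our bounds. Fix $\lambda\ge0$. Let $\tau$ be the continuous function with $\tau(u)=0$ for $u\le0$ and
\begin{equation}
\label{eq:delay}
\tau'(u)=1-\tau(u)+\tau(u-\lambda)\qquad\text{for } u>0.
\end{equation}
For $\lambda=0$ this gives $\tau(u)=u$ on $[0,\infty)$. For $\lambda>0$ the equation determines $\tau$ successively on $[0,\lambda]$, $[\lambda,2\lambda]$, and so on.

\begin{lemma}
\label{lem:tau}
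We have $0<\tau'(u)\le1$ for all $u>0$, and $\tau$ is unbounded.
\end{lemma}
\begin{proof}
We may assume $\lambda>0$. The function $e^u\tau'(u)$ is continuous on $(0,\infty)$ and tends to $1$ as $u\downarrow0$. For $u\ne\lambda$ its derivative is $e^u\tau'(u-\lambda)$. Induction over intervals of length $\lambda$ gives $e^u\tau'(u)\ge1$. So $\tau$ is increasing, and (\ref{eq:delay}) gives $\tau'\le1$. If $\tau$ were bounded, it would converge, and (\ref{eq:delay}) would give $\tau'(u)\to1$, a contradiction. \qed
\end{proof}

\begin{definition}
Let $U=U_\lambda$ be the unique point with $\tau(U)=1$, and let
\[
\gamma_\lambda=1-\int_0^U(1-\tau(u))\,du .
\]
\end{definition}
Clearly $\gamma_0=1/2$. Integrating (\ref{eq:delay}) shows that $\gamma_\lambda=\int_0^U\tau(u-\lambda)\,du$. For $0\le z\le\lambda$ we have $\tau(z)=1-e^{-z}$ and $\tau(\lambda+z)=2-e^{-z}(1+z+e^{-\lambda})$. Therefore, for $\lambda\ge1$,
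\[
U_\lambda=\lambda+z,\qquad\gamma_\lambda=z-1+e^{-z},
\]
where $z\in(0,1)$ solves $e^z=1+z+e^{-\lambda}$. In particular $U_1=1.75078\ldots$ and $\gamma=\gamma_1=0.22278\ldots$

\section{The unpopularity of serial dictatorship}
\label{sec:upper}
In this section we fix an instance, possibly with ties and incomplete lists, and a challenger $M$. Let $m_a$ be the class of $a$ that contains $M(a)$. Since $M$ is a matching, the set $\{m_a:a\in\A\}$ is independent.

\subsection{Properties of the commitments}
Consider a moment of Algorithm~\ref{algo:rsd} at which the agents in $F$ have had their turn, and let $I$ be the set of their commitments. Call an agent $a\notin F$ {\em blocked} if $m_a\in\spn(I)$. An agent who ends up worse off than in $M$ must be blocked when her turn comes. Let
\[
Z=\{a\in F: m_a\notin\spn(I)\}.
\]

\begin{property}
\label{prop:better}
Every agent $a\in Z$ strictly prefers her commitment to $m_a$.
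\end{property}
\begin{proof}
The class $m_a$ was not spanned at the turn of $a$, so her commitment is at least as good as $m_a$. It differs from $m_a$, because it belongs to $I$. \qed
\end{proof}

\begin{property}
\label{prop:rank}
There is a set $K\subseteq\A\setminus F$ such that $I\cup\{m_a:a\in K\}$ is independent and $|\A\setminus(F\cup K)|\le|Z|$. In particular, at most $|Z|$ agents are blocked.
\end{property}
\begin{proof}
Let $J=I\cup\{m_a:a\notin F\}$. The span of $J$ contains the independent set $\{m_a:a\notin Z\}$, so $J$ has rank at least $n-|Z|$. Extend $I$ to a basis $I\cup\{m_a:a\in K\}$ of $J$, where $K\subseteq\A\setminus F$. Then $|F|+|K|\ge n-|Z|$. No blocked agent belongs to $K$. \qed
\end{proof}

\begin{property}
\label{prop:mono}
Let $a\in F$, and let $I'$ be the set of commitments obtained by processing $F\setminus\{a\}$ in the same relative order. Then $\spn(I')\subseteq\spn(I)$.
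\end{property}
\begin{proof}
Run the two processes side by side, and let $J'$ and $J$ be their current sets of commitments. The inclusion $\spn(J')\subseteq\spn(J)$ holds just after the turn of $a$. Suppose it holds before the turn of a later agent, and let $C$ be her best class outside $\spn(J')$. If $C\in\spn(J)$, the inclusion persists. Otherwise $C$ is also her best class outside $\spn(J)$. Both processes then add $C$, and the inclusion again persists. \qed
\end{proof}

\subsection{Bounding the margin}
Generate the random order by giving each agent $a$ an independent uniform arrival time $t_a\in[0,1]$. We ignore events of probability zero. Let $I(t)$ be the set of commitments made by time $t$, and let $I^{-a}(t)$ be the same set in the process from which $a$ is deleted. Define two times $0\le s_a\le\theta_a\le1$ as follows.
\begin{itemize}
\item $s_a$ is the first $t$ at which $I^{-a}(t)$ spans every class of $a$ that is better than $m_a$.
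\item $\theta_a$ is the first $t$ at which $I^{-a}(t)$ spans these classes and also $m_a$.
\end{itemize}
Each time is set to $1$ if there is no such $t$. Agent $a$ is better off than in $M$ exactly when $t_a<s_a$, and worse off exactly when $t_a>\theta_a$. The pair $(s_a,\theta_a)$ is independent of $t_a$. Hence
\begin{equation}
\label{eq:WB}
B=\sum_a\E[s_a],\qquad W=\sum_a\E[1-\theta_a].
\end{equation}
For $s,\theta,t\in[0,1]$ define
\[
\psi_t(s,\theta)=
\begin{cases}
1-t&\text{if }\theta\le t,\\
-\min\{s,t\}&\text{if }\theta>t.
\end{cases}
\]

\begin{lemma}
\label{lem:balance}
For every $t\in[0,1)$ we have $\sum_a\E[\psi_t(s_a,\theta_a)]\le0$.
\end{lemma}
\begin{proof}
Consider the sets $F$, $I=I(t)$ and $Z$ at time $t$. If $t_a>t$ and $\theta_a\le t$, then $I^{-a}(t)=I(t)$ and $a$ is blocked. If $a\in Z$, then $t_a\le\min\{s_a,t\}$ by Property~\ref{prop:better}. Moreover $m_a\notin\spn(I^{-a}(t))$ by Property~\ref{prop:mono}, so $\theta_a>t$. Property~\ref{prop:rank} now gives
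\[
|\{a:t_a>t,\ \theta_a\le t\}|\ \le\ |Z|\ \le\ |\{a:t_a\le\min\{s_a,t\},\ \theta_a>t\}|.
\]
Take expectations and use the independence of $t_a$ and $(s_a,\theta_a)$. \qed
\end{proof}

The function $\tau$ tells us how to combine these inequalities over all $t$.

\begin{lemma}
\label{lem:dual}
For all $s,\theta\in[0,1]$ we have
\[
1-\theta-\lambda s\ \le\ \gamma_\lambda+\int_0^U\psi_{\tau(u)}(s,\theta)\,du.
\]
\end{lemma}
\begin{proof}
Let $v\in[0,U]$ satisfy $\tau(v)=\theta$. Bound $\min\{s,\tau(u)\}$ by $\tau(u)$ when $u\le v-\lambda$, and by $s$ otherwise. Together with (\ref{eq:delay}), this gives
\[
\int_0^v\min\{s,\tau(u)\}\,du\le\lambda s+\int_0^v\tau(u-\lambda)\,du
=\lambda s+\theta-\int_0^v(1-\tau(u))\,du.
\]
Therefore
\begin{align*}
\int_0^U\psi_{\tau(u)}(s,\theta)\,du
&=\int_v^U(1-\tau(u))\,du-\int_0^v\min\{s,\tau(u)\}\,du\\
&\ge(1-\gamma_\lambda)-\theta-\lambda s,
\end{align*}
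as claimed. \qed
\end{proof}

\begin{theorem}
\label{thm:margin-up}
For every $\lambda\ge0$ and every instance with $n$ agents, the lottery of RSD has $\lambda$-margin at most $\gamma_\lambda n$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dual} to $(s_a,\theta_a)$, take expectations, and sum over $a$. By (\ref{eq:WB}) the left side becomes $W-\lambda B$. By Lemma~\ref{lem:balance} the right side is at most $\gamma_\lambda n$. \qed
\end{proof}

\subsection{Bounding the factor}
The logarithm in the factor of RSD comes from the agents near the end of the order. This suggests stopping the dictatorship early and letting the last $r$ agents vote, as in Algorithm~\ref{algo:vote}.

\begin{algorithm}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{algo:rsd} until $n-r$ agents have had their turn.
\STATE Let $\MM$ be the set of matchings that give each of these agents a post from her commitment.
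\STATE Find a lottery $\Pi'$ over $\MM$ with $W(\Pi',M')\le B(\Pi',M')$ for all $M'\in\MM$.
\STATE Return a matching drawn from $\Pi'$.
\end{algorithmic}
\caption{Serial dictatorship with a final vote among $r$ agents.}
\label{algo:vote}
\end{algorithm}

Step~3 is the construction of~\cite{KMN11} applied to $\MM$. The election between members of $\MM$ is a symmetric zero-sum game, so $\Pi'$ exists by the minimax theorem. The payoff is bilinear in the edge probabilities of the two players. These range over the polytope of fractional matchings that use only permitted edges and cover all agents. Thus linear programming gives the edge probabilities of $\Pi'$ in polynomial time, and a Birkhoff--von Neumann decomposition gives $\Pi'$.

\begin{theorem}
\label{thm:factor-up}
RSD has unpopularity factor at most $H_{n-1}$ on every instance. For $0<\varepsilon\le1$, Algorithm~\ref{algo:vote} with $r=\max\{1,\lfloor\varepsilon n\rfloor\}$ is $\varepsilon$-strategyproof and has unpopularity factor at most
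\[
\min\{\ln(1/\varepsilon),\ \ln n\}+3.
\]
\end{theorem}
\begin{proof}
{\it Incentives:} For a fixed order, none of the first $n-r$ agents can gain by lying. A given agent is among the last $r$ with probability $r/n$, which is at most $\varepsilon$ when $r\ge2$. When $r=1$, Step~3 gives the last agent her best available class, so she cannot gain either.

{\it The first $n-r$ agents:} Here we also allow $r=0$, which is RSD. Write $W=W_1+W_2$ and $B=B_1+B_2$, where the first terms count the first $n-r$ agents of the order. Let $j<n-r$. By Properties~\ref{prop:better} and~\ref{prop:rank}, the expected number of blocked agents after $j$ turns is at most $B_1$, and it is zero for $j=0$. The next agent is uniformly distributed among the remaining $n-j$. So she is blocked with probability at most $B_1/(n-j)$, and
\[
W_1\le B_1\sum_{j=1}^{n-r-1}\frac1{n-j}.
\]
For $r=0$ this proves the claim about RSD. For $r\ge1$ it gives $W_1\le B_1\ln(n/r)$.

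{\it The last $r$ agents:} Condition on the outcome of Step~1, and take $Z$ and $K$ from Property~\ref{prop:rank}. There is a matching $M'\in\MM$ that gives each $a\in K$ a post in $m_a$ and gives the other waiting agents their last resorts. The first $n-r$ agents are indifferent among all members of $\MM$. Hence the expected net vote of the last $r$ agents for $M'$ against $\Pi'$ is at most zero. Replacing $M'$ by $M$ changes the votes of at most $|Z|$ of them, each by at most $2$. It follows that $W_2-B_2\le2\,\E|Z|\le2B_1$.

Adding the two bounds gives $W\le(\ln(n/r)+2)B$. Finally, $n/r\le\min\{2/\varepsilon,n\}$. \qed
\end{proof}

\noindent{\bf Remark:} Suppose that the options given to the agents must form an independent set of an arbitrary matroid, with the last resorts as coloops. By Rado's theorem, the sets of classes that have independent representatives again form a matroid~\cite{Oxl11}. The proofs of Theorems~\ref{thm:margin-up} and~\ref{thm:factor-up} use nothing more. The same bounds thus hold for posts with capacities and for the branchings of~\cite{KKMSS22}.

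\section{Lower bounds -- preliminaries}
\label{sec:lower-prelims}
A lottery is {\em envy-free} if, for every agent $a$ and every prefix $S$ of her list, no agent is more likely than $a$ to be matched in $S$. The following example shows how this property forces unpopularity.

\begin{example}
\label{ex:chain}
Let agent $a_n$ have the list $p_1,p_2,\ldots,p_n$. For $i<n$, let $a_i$ have the same list with $p_i$ moved to the front. Take the challenger $M=\{(a_i,p_i):1\le i\le n\}$. Only $a_n$ can do better than in $M$, so $B\le1$ for every lottery. For $i<n$, the set $\{p_1,\ldots,p_i\}$ is a prefix for the $i+1$ agents $a_1,\ldots,a_i,a_n$. In an envy-free lottery they are equally likely to be matched in this set, so $a_i$ misses it with probability at least $1/(i+1)$. Thus $W\ge H_n-1$.
\end{example}

This instance does not defeat every strategyproof mechanism. The matching $M$ is popular, and the dictatorship with the fixed order $a_1,\ldots,a_n$ returns it. We need a family of instances in which an agent can imitate another kind of agent without making the instance atypical. We also need the number of agents of each kind to vary very little. We obtain both by dealing lists from a deck that has a few spare cards.

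A {\em deck} consists of $n$ distinguishable cards, divided into {\em types} $1,\ldots,L$, with $N_y$ cards of type $y$. Each card bears a preference list over $\p$, and different cards may bear the same list. Let $k$ be an integer with $1\le k<\min_yN_y$. Fix $k$ agents, called {\em fillers}, and fix their lists. The other $n-k$ agents are {\em active}.

A {\em deal} gives distinct cards to the active agents and thereby defines an instance. The type of an active agent is the type of her card. The numbers of unused cards of each type form a vector in
\[
\Delta=\{e\in\mathbb Z_{\ge0}^L: e_1+\dots+e_L=k\}.
\]
A {\em random deal} is obtained by choosing $e\in\Delta$ uniformly, and then choosing uniformly among the deals with vector $e$. The only cheating strategy that we use is for an active agent to submit the list on an unused card. The falsified instance is then again a deal.

Run a mechanism on a random deal. For $S\subseteq\p$, let $X_{y,S}$ be the number of agents of type $y$ who are matched outside $S$. We say that $S$ is a {\em prefix for type $y$} if it is a prefix of every list of that type. The next lemma says that all such types miss $S$ at nearly the same rate.

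\begin{lemma}
\label{lem:deck}
Let the mechanism be $\varepsilon$-strategyproof. There is an event $\EE$ of probability at least $1-L^2/k$, and there are numbers $w(S)\in[0,1]$ for $S\subseteq\p$, such that whenever $S$ is a prefix for type $y$,
\begin{align}
\E[X_{y,S}]&\ge(N_y-k)\,w(S),\label{eq:deck1}\\
\E[X_{y,S}\ind_{\EE}]&\le N_y\,(w(S)+\varepsilon).\label{eq:deck2}
\end{align}
\end{lemma}
\begin{proof}
A {\em partial deal} $\omega$ gives distinct cards to all active agents but one, say $a$. It leaves $k+1$ cards unused, and giving any of them to $a$ completes it to a deal. Let $\mu_S(\omega)$ be the minimum, over these completions, of the probability that $a$ is matched outside $S$. Suppose that $a$ gets a card whose list has $S$ as a prefix. By $\varepsilon$-strategyproofness, her probability of missing $S$ then lies between $\mu_S(\omega)$ and $\mu_S(\omega)+\varepsilon$.

Let $\mu_S[v]$ be the average of $\mu_S(\omega)$ over all partial deals whose vector of unused cards is $v$. Let $\chi_y$ be the $y$-th unit vector, and fix $e\in\Delta$. Choose a uniform deal with vector $e$, choose uniformly one of its $N_y-e_y$ agents of type $y$, and take back her card. Every partial deal with vector $e+\chi_y$ arises in exactly $e_y+1$ ways, so the result is uniform among these partial deals. Hence
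\begin{equation}
\label{eq:cond}
\mu_S[e+\chi_y]\ \le\ \frac{\E[X_{y,S}\mid e]}{N_y-e_y}\ \le\ \mu_S[e+\chi_y]+\varepsilon.
\end{equation}

Let $V$ be the set of vectors of $L$ positive integers with sum $k+1$, and define
\[
w(S)=\frac1{|\Delta|}\sum_{v\in V}\mu_S[v].
\]
This number does not depend on $y$. The map $v\mapsto v-\chi_y$ is an injection of $V$ into $\Delta$. Thus $w(S)\le1$, and the left inequality in (\ref{eq:cond}) gives (\ref{eq:deck1}).

Let $\EE$ be the event that all coordinates of $e$ are positive. On this event $e+\chi_y\in V$, so the right inequality in (\ref{eq:cond}) gives (\ref{eq:deck2}). Finally, $|\Delta|=\binom{k+L-1}{L-1}$, and a given coordinate of $e$ is zero with probability $(L-1)/(k+L-1)$. So $\EE$ fails with probability at most $L^2/k$. \qed
\end{proof}

\section{Arbitrary strategyproof mechanisms}
\label{sec:lower}
In this section we choose decks that match the upper bounds of Section~\ref{sec:upper}. We make no assumption of symmetry, efficiency or running time on the mechanism.

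\subsection{The margin}
\label{sec:margin-low}
Fix $\lambda\ge0$, and define $R(x)=1-\tau(U-x)$ for $x\ge0$. By Lemma~\ref{lem:tau}, the function $R$ is $1$-Lipschitz, increases strictly from $R(0)=0$ to $R(U)=1$, and equals $1$ beyond $U$. Equation~(\ref{eq:delay}) becomes
\begin{equation}
\label{eq:R}
R'(x)=1+R(x)-R(x+\lambda)\qquad\text{for }0<x<U.
\end{equation}
Fix an integer $L\ge2$ and put
\[
h=U/L,\qquad d=\lfloor\lambda/h\rfloor+1,\qquad\rho_y=R(yh)-R((y-1)h)\quad(y\ge1).
\]
Then $\rho_1,\ldots,\rho_L$ are positive with sum $1$, and $\rho_y=0$ for $y>L$. Also $(d-1)h\le\lambda<dh$.

\medskip
\noindent{\bf The deck.} Arrange $n$ posts in a strict {\em master list}. Cut this list into consecutive blocks $C_1,\ldots,C_L$ of sizes $N_y=\rho_yn+O(1)$. Let $S_j=C_1\cup\dots\cup C_j$, with $S_j=\emptyset$ for $j\le0$. For each post $p\in C_y$ there is one card of type $y$, {\em labelled} $p$. Its list is the master list with $p$ moved up to the position immediately after $S_{y-d}$. Thus $S_j$ is a prefix for type $y$ whenever $j\le y-d$ or $j\ge y$.

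For $1\le x,y\le L$ define
\[
\kappa(y,x)=
\begin{cases}
y-d&\text{if }x<y<x+d,\\
x&\text{otherwise.}
\end{cases}
\]
In both cases $S_{\kappa(y,x)}$ is a prefix for type $y$ and is contained in $S_x$. In the next lemma, $c_j$ stands for the rate at which agents with prefix $S_j$ are matched in $S_j$. The hypothesis says that $S_x$ is not over-allocated.

\begin{lemma}
\label{lem:lp}
Let $c_1,\ldots,c_L\in[0,1]$, let $c_j=0$ for $j\le0$, and let $\eta\ge0$. Suppose that
\begin{equation}
\label{eq:cap}
\sum_{y=1}^L\rho_y\,c_{\kappa(y,x)}\le R(xh)+\eta\qquad\text{for }x=1,\ldots,L.
\end{equation}
Then
\[
\sum_{y=1}^L\rho_y\,(1-c_y-\lambda c_{y-d})\ \ge\ \gamma_\lambda-U\eta-(1+2U)h.
\]
\end{lemma}
\begin{proof}
Multiply the inequalities (\ref{eq:cap}) by $h$ and add them. Since $R$ increases from $0$ to $1$, the right side of the sum is at most
\[
\int_0^UR(x)\,dx+h+U\eta=1-\gamma_\lambda+h+U\eta.
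\]
For $1\le j\le L$, the variable $c_j$ occurs on the left in two ways. It occurs for $x=j$, with $y\le j$ or $y\ge j+d$. It also occurs for $y=j+d$, if this is at most $L$, with each of $x=j+1,\ldots,j+d-1$. Its coefficient is therefore
\[
\alpha_j=h\bigl(1+R(jh)-R((j+d-1)h)\bigr)+h(d-1)\rho_{j+d}.
\]
Integrate (\ref{eq:R}) over $[(j-1)h,jh]$. Since $R$ is nondecreasing and $1$-Lipschitz,
\begin{align*}
\rho_j&\le h\bigl(1+R(jh)-R((j+d-2)h)\bigr)\\
&\le h\bigl(1+R(jh)-R((j+d-1)h)\bigr)+h^2.
\end{align*}
Further, $\lambda\rho_{j+d}\le h(d-1)\rho_{j+d}+h^2$, because $\lambda<dh$ and $\rho_{j+d}\le h$. Hence $\rho_j+\lambda\rho_{j+d}\le\alpha_j+2h^2$, and
\[
\sum_{y=1}^L\rho_y(c_y+\lambda c_{y-d})=\sum_{j=1}^L(\rho_j+\lambda\rho_{j+d})c_j
\le1-\gamma_\lambda+h+U\eta+2Lh^2.
\]
The lemma follows from $Lh=U$ and $\sum_y\rho_y=1$. \qed
\end{proof}

\begin{theorem}
\label{thm:margin-low}
Let $\lambda\ge0$ and $\delta>0$, and let $n$ be sufficiently large in terms of $\lambda$ and $\delta$. For every $\varepsilon\in[0,1]$, every $\varepsilon$-strategyproof mechanism for $n$ agents and $n$ posts has $\lambda$-margin at least $(\gamma_\lambda-U_\lambda\varepsilon-\delta)n$ on some instance. This holds even if all true and falsified lists must be strict and complete.
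\end{theorem}
\begin{proof}
Choose $L$ such that $(1+2U)h\le\delta/2$. Use the deck above with $k=\lfloor\sqrt n\rfloor$, and give the fillers the master list. The error terms below refer to $n\to\infty$ with $\lambda$ and $L$ fixed. They are uniform in $\varepsilon$ and in the mechanism.

Take $w$ from Lemma~\ref{lem:deck}. Put $c_j=1-w(S_j)$ for $1\le j\le L$, and $c_j=0$ for $j\le0$. Let $Y_{y,j}$ be the expected number of agents of type $y$ who are matched in $S_j$, for a random deal. Every deal has $\rho_yn+o(n)$ agents of type $y$, and $\EE$ has probability $1-o(1)$. So whenever $S_j$ is a prefix for type $y$,
\begin{equation}
\label{eq:Y}
\rho_y(c_j-\varepsilon)n-o(n)\ \le\ Y_{y,j}\ \le\ \rho_yc_jn+o(n).
\end{equation}
(For $j\le0$ this is trivial.) At most $|S_x|$ agents are matched in $S_x$, and hence
\[
\sum_yY_{y,\kappa(y,x)}\le|S_x|=R(xh)n+o(n).
\]
Thus (\ref{eq:cap}) holds with $\eta=\varepsilon+o(1)$.

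For each deal, let the challenger $M$ give every active agent the label of her card, and give the $k$ remaining posts to the fillers. An agent of type $y$ is worse off than in $M$ if she is matched outside $S_y$. She is better off only if she is matched in $S_{y-d}$. The fillers contribute at most $k=o(n)$ to $B$. Averaging over the deal and using (\ref{eq:Y}), we get
\[
\E[W-\lambda B]\ \ge\ n\sum_y\rho_y(1-c_y-\lambda c_{y-d})-o(n).
\]
By Lemma~\ref{lem:lp} this is at least $(\gamma_\lambda-U\varepsilon-\delta)n$ for large $n$. Some deal attains at least the average. \qed
\end{proof}

Theorems~\ref{thm:margin-up} and~\ref{thm:margin-low} together give the following.

\begin{corollary}
For every fixed $\lambda\ge0$, the least worst-case $\lambda$-margin of a strategyproof mechanism is $(\gamma_\lambda-o(1))n$, and RSD attains it up to $o(n)$. Further, $\varepsilon$-strategyproof mechanisms with margin $o(n)$ require $\varepsilon\ge\gamma_1/U_1-o(1)$, where $\gamma_1/U_1>0.127$.
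\end{corollary}

\subsection{The factor}
\label{sec:factor-low}
We now replace the agents of Example~\ref{ex:chain} by types of geometrically growing size. Here $B$ may be only polylogarithmic in $n$, so errors of order $o(n)$ are too coarse, and we use Lemma~\ref{lem:deck} in its exact form. We read $\ln(1/0)$ as $\infty$.

\begin{theorem}
\label{thm:factor-low}
For all sufficiently large $n$ and all $\varepsilon\in[0,1]$, every $\varepsilon$-strategyproof mechanism for $n$ agents and $n$ posts has unpopularity factor at least
\[
\lambda^*=\min\{\ln(1/\varepsilon),\ \ln n-10\ln\ln n\}-2
\]
on some instance. This holds under each of the following restrictions.
\begin{itemize}
\item[(a)] All true and falsified lists are strict and complete.
\item[(b)] Ties are allowed, all true and falsified instances admit a popular matching, and only popular matchings are used as challengers.
\end{itemize}
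\end{theorem}
\begin{proof}
We may assume $\lambda^*\ge0$. All error terms are uniform in $\varepsilon$ and in the mechanism. Put
\[
b=\lceil\ln n\rceil,\quad L=b^2+1,\quad k=b^6,\quad q=\max\{b^{10},\lceil\varepsilon n\rceil\},\quad\Lambda=\ln(n/q).
\]
Then $\lambda^*+2-o(1)\le\Lambda\le b$, so $\beta=\Lambda/b^2$ lies in $[b^{-2},b^{-1}]$. Let $T_y=\lceil qe^{y\beta}\rceil$ for $0\le y<L$. In particular $T_0=q$ and $T_{L-1}=n$. The sizes of the types are $N_y=T_y-T_{y-1}$ for $1\le y<L$, and $N_L=q$. They sum to $n$, and each is at least $q\beta-1>2k$. Moreover,
\begin{equation}
\label{eq:harmonic}
\sum_{y=1}^{L-1}\frac{N_y-2k}{T_y}\ \ge\ b^2\Bigl(1-e^{-\beta}-\frac{2k+1}q\Bigr)\ \ge\ \Lambda-\frac12-o(1),
\end{equation}
where we used $1-e^{-\beta}\ge\beta-\beta^2/2$.

{\it The deck for (a):} Cut a strict master list into consecutive blocks $C_1,\ldots,C_L$ of sizes $N_1,\ldots,N_L$. Each $p\in C_y$ labels one card of type $y$. If $y<L$, this card bears the master list with $p$ moved to the front. The cards of type $L$ and the fillers have the master list itself. The challenger $M$ gives each active agent her label, and gives the remaining posts to the fillers.

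{\it The deck for (b):} Take disjoint sets of posts $C_1,\ldots,C_{L-1}$ with $|C_y|=N_y-k$. The other posts are on no list. Cards of type $L$ bear the list whose classes are $C_1,\ldots,C_{L-1}$, in this order. Cards of type $y<L$ bear the same list with the class $C_y$ moved to the front. The fillers accept only their last resorts. For each $y<L$, the challenger $M$ assigns $C_y$ to a uniformly random set of $N_y-k$ agents of type $y$. This set is chosen independently of the random choices of the mechanism. Everyone else gets her last resort.

This matching is popular. Indeed, $M$ gives every listed post of $\p$ to an agent who ranks it first. So an agent can gain only by leaving her last resort. If some number of agents do so, then at least as many must move to their last resorts. Hence every deal admits a popular matching.

{\it The estimate:} In both cases let $S_y=C_1\cup\dots\cup C_y$ for $y<L$. In (a), every agent of type $y$ who misses $S_y$ is worse off than in $M$. In (b), this is true of the agents assigned to $C_y$ by $M$, and each agent of type $y$ is one of them with probability at least $(N_y-k)/N_y$. Since $(N_y-k)^2/N_y\ge N_y-2k$, inequality (\ref{eq:deck1}) gives in both cases
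\begin{equation}
\label{eq:EW}
\E[W]\ge\sum_{y=1}^{L-1}(N_y-2k)\,w(S_y).
\end{equation}
In both cases all but at most $q+Lk$ agents have a first choice in $M$. Therefore
\[
B\le q+Lk=(1+O(b^{-2}))\,q.
\]

The set $S_y$ is a prefix for the types $1,\ldots,y$ and $L$. These types have $T_y$ cards in total, so every deal has at least $T_y-k$ agents of these types. As $|S_y|\le T_y-q$, at least $q-k$ of them are matched outside $S_y$. Summing (\ref{eq:deck2}) over these types gives
\[
T_y\,(w(S_y)+\varepsilon)\ \ge\ (1-L^2/k)(q-k)=(1-O(b^{-2}))\,q.
\]
Substitute this in (\ref{eq:EW}), and use (\ref{eq:harmonic}), $\Lambda\le b$ and $\varepsilon n\le q$. We obtain
\[
\E[W]\ \ge\ (1-O(b^{-2}))\,q\Bigl(\Lambda-\frac12-o(1)\Bigr)-\varepsilon n\ \ge\ q\Bigl(\Lambda-\frac32-o(1)\Bigr).
\]
Hence $\E[W-\lambda^*B]\ge q(\frac12-o(1))>0$. So some deal has a challenger with $W>\lambda^*B$. \qed
\end{proof}

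\section{Envy-free lotteries}
\label{sec:envy}
Finally, we replace strategyproofness by envy-freeness. In this section all lists are strict. In the {\em probabilistic serial} rule (PS), each post is one unit of a divisible good. During the time interval $[0,1]$, every agent consumes her best unexhausted post at unit speed. The amount of a post that she consumes is her probability of receiving it. Bogomolnaia and Moulin~\cite{BM01} showed that the resulting lottery is envy-free.

\begin{theorem}
\label{thm:envy}
Fix $\lambda\ge0$.
\begin{itemize}
\item[(a)] On every instance with strict lists, PS has $\lambda$-margin at most $\gamma_\lambda n$ and unpopularity factor at most $1+\ln(2n)$.
\item[(b)] There are instances with strict and complete lists on which every envy-free lottery has $\lambda$-margin at least $(\gamma_\lambda-o(1))n$. There are also such instances on which every envy-free lottery has unpopularity factor at least $H_n-1$.
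\end{itemize}
\end{theorem}
\begin{proof}
(a) Fix a challenger $M$. Let $s_a$ be the time that $a$ spends on posts better than $M(a)$, and let $\theta_a$ be the time she spends on posts at least as good as $M(a)$. Then (\ref{eq:WB}) holds. Consider a time $t<1$. If $\theta_a\le t$, the post $M(a)$ is exhausted. If $\theta_a>t$, then $a$ herself has consumed $t-\min\{s_a,t\}$ of it. The posts $M(a)$ are distinct and the total consumption is $nt$, so
\[
|\{a:\theta_a\le t\}|+\sum_{a:\,\theta_a>t}\bigl(t-\min\{s_a,t\}\bigr)\le nt.
\]
This says that $\sum_a\psi_t(s_a,\theta_a)\le0$. Lemma~\ref{lem:dual} now gives $W-\lambda B\le\gamma_\lambda n$.

For the factor, let $j$ be the largest number of agents who share a first choice. If $j=1$, then $W=0$. Otherwise no post is exhausted before time $1/j$, and at least $j-1$ agents do not have their first choice in $M$. Hence $B\ge(j-1)/j\ge1/2$. The inequality $\sum_a\psi_t(s_a,\theta_a)\le0$ implies $|\{a:\theta_a\le t\}|\le B/(1-t)$. Therefore
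\[
W\le\int_0^1\min\Bigl\{n,\frac B{1-t}\Bigr\}\,dt=B\Bigl(1+\ln\frac nB\Bigr)\le B\,(1+\ln(2n)).
\]

(b) The claim about the factor is Example~\ref{ex:chain}. For the margin, give all $n$ cards of the deck in Section~\ref{sec:margin-low} to the $n$ agents, and let $M$ give each agent her label. For an envy-free lottery, let $c_j$ be the largest probability with which any agent is matched in $S_j$. Every agent who has $S_j$ as a prefix attains this probability. So (\ref{eq:Y}) holds with $\varepsilon=0$. The rest of the proof of Theorem~\ref{thm:margin-low} gives $W-\lambda B\ge(\gamma_\lambda-(1+2U)h-o(1))n$. Since $h=U/L$ can be made arbitrarily small, the claim follows. \qed
\end{proof}

\subsection*{Conclusion}
We have determined the asymptotic price of strategyproofness under both standard measures of unpopularity, and shown that RSD is optimal for both. We have also shown that allowing a gain of $\varepsilon$ from cheating lowers the optimal factor from about $\ln n$ to about $\ln(1/\varepsilon)$.

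Several questions remain open. For $\varepsilon=0$, our bounds on the factor differ by an additive $O(\ln\ln n)$. For fixed $\varepsilon>0$, we do not know the exact optimal margin. Theorem~\ref{thm:factor-low}(b) uses ties, and a strategyproof mechanism might have a constant factor on strict instances that admit a popular matching. Finally, our lower bounds do not cover the weak strategyproofness of~\cite{BHS17}, or mechanisms that ask for numerical utilities.

\end{document}
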